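# Online Bin Covering in Random Order: The Ratio of Dual Next-Fit Is At Least 3/5 and Strictly Below 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract**—Dual Next-Fit (DNF) is the basic rule for online bin covering: items are added to one bin until its level reaches one, and the excess is lost. Its worst-case ratio is 1/2, but its performance on randomly ordered inputs has remained unclear. Fischer and Röglin proved an upper bound of 2/3, showed that it is tight for independent items that can be packed in pairs, and left open whether 2/3 is the true value. We answer this question in the negative. Specifically, we consider two metrics: (i) the random-order ratio, and (ii) the worst ratio over independent and identically distributed (i.i.d.) inputs. We show that they coincide and that their common value $R$ satisfies

$$\frac35\le R\le \frac{32}{49-25e^{-4}}<0.6593 .$$

The lower bound holds for arbitrary item sizes, whereas the previous general guarantee was only marginally above 1/2. The exact value of $R$ remains open.

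**Index Terms**—Online bin covering, Dual Next-Fit, random-order ratio, renewal theory, overshoot.

## I. Introduction

**Background:** In bin covering, items with sizes in $(0,1]$ are divided into as many groups of total size at least one as possible [1]. The problem arises whenever a resource comes in indivisible amounts and is used in batches of a prescribed minimum size, for example when packages are filled to an advertised weight. If the items arrive online and only one bin can be open, the natural rule is DNF. It covers at least half of the optimal number of bins, up to rounding [1], and no deterministic online algorithm has a better worst-case ratio [2].

The worst case requires an adversarial arrival order. The random-order ratio of Kenyon [3] lets the adversary choose the items but not their order. For the corresponding bin packing rule, Next-Fit, random order gives no improvement [4]. How much it helps DNF has been an open question.

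**Analytical Challenges:** For i.i.d. sizes that are uniform on $[0,1]$, renewal theory gives the ratio $2/e$ [5]. The random-order ratio was shown to be at most $4/5$ in [6].

The closest work is that of Fischer and Röglin [7]; see also [8]. They reduced the upper bound to $2/3$ and proved a matching lower bound for i.i.d. items that can be packed perfectly in pairs. For general discrete distributions they obtained $1/2+\epsilon$, where the proof in [7] gives a constant $\epsilon$ below $10^{-12}$. They also showed that the random-order and i.i.d. ratios agree for lists of $n$ items with total size $\omega(n^{2/3})$. We are not aware of any earlier general lower bound above $0.51$, or of any upper bound below $2/3$.

The difficulty comes from items of size close to one. If the gap left by such an item is not filled before the next one arrives, almost a whole bin is wasted. The gaps may occupy arbitrarily many scales, and an optimal solution may fill each gap with arbitrarily many pieces. Moments of the size distribution do not capture this structure.

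**Paper Contributions:** We model the level of the open bin as a compound Poisson process and study its passage time over level one. Our contributions are the following.

- We show that the ratio of DNF is at most $32/(49-25e^{-4})$, so $2/3$ is not the true value. The ratio is already below $2/3$ when optimal bins contain at most three items.
- We prove that the ratio is at least $3/5$. The main tools are a bound on the time spent waiting for a gap to be filled, and a weight function that adds these bounds over all scales.
- We derive a guarantee for every finite list. Its error term depends only on the optimal number of bins, so the two ratios agree without any condition on the number of items.

**Notations:** We write $\mathbb E$ for expectation, $\Pr$ for probability, $x^+=\max(x,0)$, and $\delta_x$ for the unit mass at $x$. The variable $\mathbf e_b$ is exponential with rate $b$ and is independent of all other variables. A compound Poisson process with jump measure $\mu$ starts at zero and makes jumps of size $x$ at rate $\mu(\{x\})$.

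## II. System Model

An input is a finite list $I$ of items with sizes in $(0,1]$. A bin is *covered* if its items have total size at least one. The largest number of bins that can be covered with the items of $I$ is $\mathrm{OPT}(I)$.

### A. The Dual Next-Fit Rule

DNF operates as follows:

1. Each arriving item is placed in the open bin.
2. When this bin is covered, it is closed and an empty bin is opened.

The number of covered bins is $\mathrm{DNF}(I)$. Since every bin is closed as early as possible, $\mathrm{DNF}(I)$ is the largest number of disjoint runs of consecutive items that each have total size at least one. This gives three properties:

- **(P1)** Shrinking or deleting items does not increase $\mathrm{DNF}(I)$.
- **(P2)** Deleting one item decreases $\mathrm{DNF}(I)$ by at most one.
- **(P3)** $\mathrm{DNF}$ is superadditive under concatenation of lists.

### B. Models for Item Arrival

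In the *random-order model*, an arbitrary list $I$ is presented in uniformly random order. The permuted list is denoted by $\tilde I$. In the *i.i.d. model*, the list $I_n(Q)$ consists of $n$ independent items with a common distribution $Q$ on $(0,1]$.

## III. Performance Metrics

### A. Random-Order Ratio and I.I.D. Ratio

**Definition 1** (Random-order ratio).

$$R_{\rm RO}=\liminf_{\mathrm{OPT}(I)\to\infty}\frac{\mathbb E\,\mathrm{DNF}(\tilde I)}{\mathrm{OPT}(I)} .$$

**Definition 2** (I.i.d. ratio).

$$R_{\rm IID}=\inf_Q\ \liminf_{n\to\infty}\frac{\mathbb E\,\mathrm{DNF}(I_n(Q))}{\mathbb E\,\mathrm{OPT}(I_n(Q))} .$$

### B. Modeling Both Metrics by a Passage Time

A *configuration* is a finite multiset of positive sizes with total exactly one. A *profile* consists of finitely many configurations $C$ with positive weights $w_C$ that sum to one. Its jump measure is

$$\mu=\sum_C w_C\sum_{x\in C}\delta_x,\qquad\text{so that}\qquad \int x\,\mu(dx)=1 .$$

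Let $X$ be the compound Poisson process with jump measure $\mu$, and define

$$\tau=\inf\{t:X(t)\ge1\},\qquad T(\mu)=\mathbb E\tau,\qquad T^*=\sup_\mu T(\mu).$$

As in [7], Wald's identity links this time to the overshoot $O=X(\tau)-1$:

$$T(\mu)=1+\mathbb E O\in[1,2]. \tag{1}$$

**Theorem 1.** *Every list $I$ with $\mathrm{OPT}(I)=m$ satisfies*

$$\mathbb E\,\mathrm{DNF}(\tilde I)\ge \frac m{T^*}-3\sqrt m-2. \tag{2}$$

*Moreover, $R_{\rm RO}=R_{\rm IID}=1/T^*$. The value of $R_{\rm IID}$ is unchanged if $Q$ is restricted to finitely many rational sizes with rational probabilities.*

*Proof:* See Appendix A. ∎

We denote the common ratio by $R$. To analyze it, call an item *large* if its size exceeds $1/2$, and *small* otherwise. A large item of size $1-D$ has *gap* $D\in[0,1/2)$. For a given profile, we use the following quantities:

- $\ell=\mu((1/2,1])\le1$ is the rate of large items.
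- $\pi$ is the measure of their gaps, with total mass $\ell$.
- $S$ is the process formed by the small jumps of $X$.
- $\sigma=\mathbb E S(1)$ and $B=\ell+2\sigma$.

Since $\sigma=1-\ell+\int D\,\pi(dD)$, we have

$$2-B=\int(1-2D)\,\pi(dD)\in[0,\ell]. \tag{3}$$

**Lemma 1.** *If $\ell>0$, then*

$$T(\mu)=\frac{1-\gamma}{\ell}+J, \tag{4}$$

*where*

$$\gamma=\Pr\{S(\mathbf e_\ell)\ge1\},\qquad J=\int F(D)\,\pi(dD),\qquad F(y)=\int_0^\infty te^{-\ell t}\Pr\{S(t)<y\}\,dt .$$

*Proof:* An uncovered bin contains at most one large item. Hence

$$\Pr\{X(t)<1\}=e^{-\ell t}\Pr\{S(t)<1\}+te^{-\ell t}\int\Pr\{S(t)<D\}\,\pi(dD).$$

Integration over $t$ gives (4). ∎

**Remark 1.** The first term in (4) is the mean time for which a bin is open and holds no large item. The term $J$ is the mean time for which it is open and holds one.

## IV. Upper Bound on the Ratio

In this section, we construct profiles with $T(\mu)>3/2$. Fix $\varepsilon\in(0,1)$ and integers $k\ge1$ and $n\ge3$. We start from the pairs used in [7],

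$$C_j=\{1-n^{-j},\,n^{-j}\},\qquad j=1,\dots,k,$$

and give each of them weight $(1-\varepsilon)/k$. The remaining weight $\varepsilon$ goes to one configuration at the smaller scale $d=n^{-k-1}$.

### A. A Gap Filled by Many Items

Let the extra configuration consist of one item of size $1-d$ and $n$ items of size $d/n$.

**Theorem 2.** *Put $\zeta=(2-\varepsilon)/\varepsilon$. For these profiles,*

$$\lim_{k\to\infty}\lim_{n\to\infty}T(\mu)=\frac32+\frac{1-(1+\zeta)^2e^{-\zeta}}{2\zeta^2}. \tag{5}$$

*Proof:* See Appendix B. ∎

The choice $\varepsilon=2/5$ gives $\zeta=4$. Together with Theorem 1, this yields the following.

**Corollary 1.** *$R\le 32/(49-25e^{-4})<0.6593<2/3$.*

### B. A Gap Filled by Two Items

Now let the extra configuration be $\{1-d-d/n,\ d,\ d/n\}$.

**Theorem 3.** *For these profiles with $\varepsilon=1/5$,*

$$\lim_{k\to\infty}\lim_{n\to\infty}T(\mu)=\frac{13}9+\frac1{20}+\frac{10}{1331}>1.5019 .$$

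*Proof:* See Appendix B. ∎

**Remark 2.** These results have two consequences.

i) The $2/3$ guarantee for pairs does not extend to triples. In [7] it is stated for configurations with at most two non-zero entries. This must be read as two *items*, because the configurations in Theorem 2 have only two distinct *sizes*.

ii) Splitting an item can hurt DNF. A single filler has a chance of arriving early, whereas many fine pieces need an almost deterministic time to accumulate. The split is made at the smallest scale, so the pieces do not help to fill any other gap.

## V. Lower Bound on the Ratio

In this section, we bound $T(\mu)$ for every profile. One estimate handles large $B$. Otherwise, we treat the two terms of (4) separately. Throughout, we set $A=49/40$.

### A. Profiles with a Large Volume of Small Items

**Lemma 2.** *Every profile satisfies $T(\mu)\le1+1/B$.*

*Proof:* See Appendix C. ∎

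### B. Time After a Large Item

The next lemma concerns a single gap size.

**Lemma 3.** *Let $\ell>0$ and $0<y\le1/2$. Put $b=\mu((y,1])$ and $v=y^{-1}\int_{(0,y]}x\,\mu(dx)$. Then*

$$F(y)\le\frac{A}{b(b+v)}. \tag{6}$$

*Proof:* See Appendix D. ∎

After multiplication by $v$, the right side of (6) becomes $A/b-A/(b+v)$. Such differences telescope, which leads to a bound that does not depend on the number of scales.

**Lemma 4.** *If $\ell>0$ and $\sigma>0$, then*

$$J\le A\left(\frac1\ell-\frac12-\frac{2(1-\ell)}{\ell B}\right). \tag{7}$$

*Proof:* See Appendix E. ∎

### C. Time Before a Large Item

**Lemma 5.** *Let $\sigma>0$ and $z=\ell/\sigma$. Then $\gamma\ge e^{-z-\delta}$, where $\delta=0.24$ if $1\le z\le4$, and $\delta=0.2$ if $1.4\le z\le4$.*

*Proof:* See Appendix F. ∎

### D. General Profiles

**Theorem 4.** *Every profile satisfies $T(\mu)\le5/3$.*

*Proof:* See Appendix G. ∎

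Combining Theorems 1 and 4, we obtain the main guarantee.

**Corollary 2.** *$R\ge3/5$. More precisely, every list $I$ satisfies*

$$\mathbb E\,\mathrm{DNF}(\tilde I)\ge\tfrac35\,\mathrm{OPT}(I)-3\sqrt{\mathrm{OPT}(I)}-2 .$$

## VI. Numerical Results

**Effect of the weight $\varepsilon$:** The table evaluates the closed form (5).

| $\varepsilon$ | $2/3$ | $1/2$ | $2/5$ | $1/3$ | $2/9$ |
|---|---|---|---|---|---|
| $\zeta$ | 2 | 3 | 4 | 5 | 8 |
| Limiting $T(\mu)$ | 1.4727 | 1.5113 | 1.5169 | 1.5151 | 1.5076 |
| Limiting ratio | 0.6790 | 0.6617 | 0.6592 | 0.6600 | 0.6633 |

For large $\varepsilon$, the fine pieces accumulate quickly and help DNF. As $\varepsilon\to0$, the ratio returns to the value $2/3$ of [7].

**Remaining gap:** The interval for the ratio in [7] has length essentially $1/6$. Corollaries 1 and 2 reduce this to less than $0.06$. By (1), the supremum of the mean overshoot over all profiles lies between $0.5169$ and $2/3$.

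## VII. Conclusions

We have shown that the random-order and i.i.d. ratios of DNF are equal, are at least $3/5$, and are strictly below $2/3$. We have not determined their exact value. Lemmas 3 and 5 use only the volume and the maximum size of the items available to fill a gap. Sharper bounds may follow from also using the fact that these items form exact covers.

## Appendix A: Proof of Theorem 1

We use Kingman's inequality [9]: if $\xi_1,\xi_2,\dots$ are i.i.d. with mean $-a<0$ and finite variance, then

$$\mathbb E\sup_{j\ge0}\sum_{i\le j}\xi_i\le\frac{\mathrm{Var}(\xi_1)}{2a}.$$

Cutting a random permutation into blocks follows [4], [7].

**Step 1: Proof of (2).** We may assume $m\ge2$. By (P1), we may delete and shrink items until $I$ is a union of $m$ configurations. Give each weight $1/m$, and let $\mu$ be the resulting jump measure. Label the items so that $x_1\ge x_2\ge\cdots$.

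Put $K=\lceil\sqrt m\rceil$, $p=1/K$ and $p'=p(1-p)$. Generate $\tilde I$ by assigning the items independently and uniformly to $K$ consecutive blocks, and ordering each block uniformly. Let $\beta_i$ indicate that item $i$ lies in the first block.

Since $1-e^{-p'}\le p$, we can construct i.i.d. pairs $(\beta_i,N_i)$ such that $N_i$ is Poisson with mean $p'$ and $N_i\ge1$ implies $\beta_i=1$. For $\xi_i=N_i-\beta_i$,

$$\mathbb E\xi_i=-p^2,\qquad \mathbb E\xi_i^2=p'^2+p-p'\le2p^2 .$$

Hence $W=\max_{j\ge0}\sum_{i\le j}\xi_i$ satisfies $\mathbb EW\le1$.

Form a uniformly ordered list $I'$ with $N_i$ copies of $x_i$, and delete the $W$ copies of smallest index. For every $j$, at most $\sum_{i\le j}\beta_i$ of the remaining copies have index at most $j$. The remaining copies can therefore be matched to distinct items of the first block that are at least as large. By (P1) and (P2), the expected number of bins covered on the first block is at least $\mathbb E\,\mathrm{DNF}(I')-1$.

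The list $I'$ is distributed as the sequence of jumps of $X$ on $[0,mp']$. The times at which bins close form a renewal process with mean spacing $T(\mu)$. Wald's identity gives $\mathbb E\,\mathrm{DNF}(I')\ge mp'/T(\mu)-1$. By (P3),

$$\mathbb E\,\mathrm{DNF}(\tilde I)\ge K\left(\frac{mp'}{T^*}-2\right)\ge\frac m{T^*}-\frac mK-2K,$$

which implies (2).

**Step 2: Equality of the ratios.** Inequality (2) gives $R_{\rm RO}\ge1/T^*$.

The bound $R_{\rm IID}\ge R_{\rm RO}$ is the argument of [3], [7]. For every $r<R_{\rm RO}$, there is a constant $c_r$ with $\mathbb E\,\mathrm{DNF}(\tilde I)\ge r\,\mathrm{OPT}(I)-c_r$ for all $I$. We average this over $I_n(Q)$, whose law is invariant under permutations, and use $\mathbb E\,\mathrm{OPT}(I_n(Q))\to\infty$.

Now take a profile, let $|\mu|$ be the total mass of $\mu$, and put $Q=\mu/|\mu|$. DNF uses $|\mu|T(\mu)$ items per bin on average, so $\mathbb E\,\mathrm{DNF}(I_n(Q))/n\to1/(|\mu|T(\mu))$. By the law of large numbers, we can assemble $(1-o(1))nw_C/|\mu|$ copies of every configuration $C$. This matches the volume bound, so $\mathbb E\,\mathrm{OPT}(I_n(Q))/n\to1/|\mu|$. Thus $R_{\rm IID}\le1/T(\mu)$ for every profile.

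**Step 3: Rational data.** Regard each occurrence of an item in a configuration $C$ as a separate type with rate $w_C$. Then $T(\mu)$ is a finite sum over the sequences of types with total size below one. A sequence of length $j$ contributes the product of its rates divided by $|\mu|^{j+1}$.

Perturb the sizes and weights to rational values, keeping all configuration totals and the total weight equal to one. For a small enough perturbation, each of these sequences still has total size below one, and its contribution changes arbitrarily little. Hence rational profiles have the same supremum $T^*$. ∎

## Appendix B: Proofs of Theorems 2 and 3

In both constructions $\ell=1$. Hence $F(y)=\Pr\{S(\Gamma)<y\}$, where $\Gamma$ is independent of $S$ and has density $te^{-t}$. We first let $n\to\infty$. Since $\sigma\to0$, Markov's inequality gives $\gamma\to0$, so the first term of (4) tends to one.

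Consider the gap $n^{-j}$. Any small item from $C_1,\dots,C_j$ fills it, and these items arrive at rate $j(1-\varepsilon)/k$. All other small items have mean volume at most $2n^{-j-1}$ per unit time. Their total at time $\Gamma$ thus reaches $n^{-j}$ with probability at most $4/n$. It follows that

$$F(n^{-j})\to\left(1+\frac{j(1-\varepsilon)}k\right)^{-2}.$$

Put $b=2-\varepsilon$. As $k\to\infty$, the contribution of the pairs to $J$ tends to

$$\int_0^{1-\varepsilon}(1+a)^{-2}\,da=1-\frac1b .$$

For Theorem 2, let $N_t$ be Poisson with mean $\varepsilon nt$. By the law of large numbers and dominated convergence,

$$F(d)=\int_0^\infty te^{-bt}\Pr\{N_t<n\}\,dt\ \to\ \int_0^{1/\varepsilon}te^{-bt}\,dt=\frac{1-(1+\zeta)e^{-\zeta}}{b^2}.$$

The limit of $T(\mu)$ is therefore

$$2-\frac1b+\frac{\varepsilon}{b^2}\left(1-(1+\zeta)e^{-\zeta}\right).$$

Substituting $\varepsilon=2/(1+\zeta)$ and $b=2\zeta/(1+\zeta)$ gives (5).

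For Theorem 3, the gap $d+d/n$ is unfilled exactly when no small item of a pair has arrived and one of two events occurs:

- No item of size $d$ has arrived, and at most $n$ items of size $d/n$ have arrived.
- Exactly one item of size $d$ has arrived, and none of size $d/n$.

Hence

$$F(d+d/n)\to\int_0^\infty\left(te^{-2t}+\varepsilon t^2e^{-(2+\varepsilon)t}\right)dt=\frac14+\frac{2\varepsilon}{(2+\varepsilon)^3}.$$

The limit of $T(\mu)$ is $2-1/b+\varepsilon/4+2\varepsilon^2/(2+\varepsilon)^3$. Setting $\varepsilon=1/5$ completes the proof. ∎

## Appendix C: Proof of Lemma 2

Let $U(ds)=\int_0^\infty\Pr\{X(t)\in ds\}\,dt$, and write $U(y)=U([0,y))$. Every level $y>0$ is reached or passed for the first time by exactly one jump. The compensation formula therefore gives

$$\int_{[0,y)}\mu([y-s,\infty))\,U(ds)=1 .$$

Integrating over $y\in(0,1/2]$, we obtain

$$\frac12=\int_0^{1/2}\mu([x,\infty))\,U(\tfrac12-x)\,dx .$$

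Both factors are nonincreasing in $x$, and the first has integral $B/2$. Chebyshev's integral inequality gives $\int_0^{1/2}U(y)\,dy\le1/(2B)$. By the strong Markov property, $U([1-y,1))\le U(y)$. Thus

$$\int_{[0,1)}(s-\tfrac12)^+\,U(ds)=\int_0^{1/2}U([1-y,1))\,dy\le\frac1{2B}. \tag{C.1}$$

Only a large item can cause an overshoot above $1/2$. Also, $(s-D-\frac12)^+\le(1-2D)(s-\frac12)^+$ for $s\le1$. Using (3) and (C.1),

$$\mathbb E(O-\tfrac12)^+=\int\!\!\int_{[0,1)}(s-D-\tfrac12)^+\,U(ds)\,\pi(dD)\le\frac{2-B}{2B}.$$

By (1), $T(\mu)\le\frac32+\frac{2-B}{2B}=1+\frac1B$. ∎

## Appendix D: Proof of Lemma 3

We first prove an inequality for subadditive functions. It is a functional form of the classical fact that sizes uniform on $[0,x]$ can be packed perfectly; see [10].

**Lemma D1.** *Let $h:[0,1]\to[0,\infty)$ be nondecreasing and subadditive, and put $H=h(1)$. If $\chi$ is convex, nonincreasing and continuously differentiable, then*

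$$\int_0^{1/2}\chi(h(u))\,du\le\int_0^{1/2}\chi(Hu)\,du .$$

*Proof:* For $x\in(0,1]$, put $a=1/\lfloor1/x\rfloor$ and $x'=a-x\in[0,x)$. Subadditivity gives $h(a)\ge Ha$. Hence

$$\int_{x'}^xh(u)\,du=\frac12\int_{x'}^x\bigl(h(u)+h(a-u)\bigr)\,du\ge\frac{H(x^2-x'^2)}2 .$$

If $x>1/2$ then $x'<1/2$, and if $x\le1/2$ then $x'<x/2$. Iterating $x\mapsto x'$ and summing, we obtain

$$\int_0^x\bigl(Hu-h(u)\bigr)\,du\le0\qquad\text{for all }x\in[0,1]. \tag{D.1}$$

By convexity,

$$\chi(h(u))-\chi(Hu)\le-\chi'(h(u))\,\bigl(Hu-h(u)\bigr).$$

The factor $-\chi'(h(u))$ is nonnegative and nonincreasing. Almost everywhere on $[0,1/2]$, it is thus a nonnegative mixture of indicators of intervals $[0,x]$. The claim follows from (D.1). ∎

If $v=0$, then $F(y)=b^{-2}$ and (6) holds. Assume $v>0$. Let $Y$ be the process of jumps of $X$ of size at most $y$, divided by $y$. Its jumps are at most one, and $\mathbb EY(1)=v$. Let $Z_1,Z_2$ be independent copies of $Y(\mathbf e_b)$. Then

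$$F(y)=\int_0^\infty te^{-bt}\Pr\{Y(t)<1\}\,dt=\frac{\varphi}{b^2},\qquad \varphi=\Pr\{Z_1+Z_2<1\}.$$

We must show that $\varphi(1+v/b)\le A$.

Put $g(u)=\Pr\{Z_1\ge u\}>0$ and $q=g(1)$. The strong Markov property and the lack of memory of $\mathbf e_b$ give $g(u+u')\ge g(u)g(u')$. Thus $h=-\log g$ satisfies the assumptions of Lemma D1.

**Step 1: A stopping inequality.** Fix $s\in[0,1)$. Let $\eta$ be the minimum of $\mathbf e_b$ and the first time at which $Y\ge1-s$. Writing $Z_2=Y(\mathbf e_b)$, we have

$$b\,\mathbb E\eta=\Pr\{Z_2<1-s\},\qquad \mathbb EY(\eta)=v\,\mathbb E\eta .$$

Since the jumps are at most one,

$$Y(\eta)\le\min(Z_2,1-s)+\mathbf 1\{Z_2\ge1-s\}.$$

Take expectations and integrate $s$ against the law of $Z_1$ on $[0,1)$. This gives

$$\frac vb\,\varphi\le\int_0^1g(u)\bigl(1-g(1-u)\bigr)\,du+(1-q-\varphi).$$

With $\alpha=g(u)$ and $\beta=g(1-u)$, it follows that

$$\varphi\left(1+\frac vb\right)\le1-q+\int_0^{1/2}(\alpha+\beta-2\alpha\beta)\,du. \tag{D.2}$$

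In this integral, $q\le\beta\le\alpha\le1$ and $\alpha\beta\le q$.

**Step 2: Bounding the integrand.** Suppose $q>1/4$. The integrand is bilinear, and its values at the corners of $[1/4,1]^2$ are at most $3/4$. The right side of (D.2) is then at most $9/8<A$.

Now suppose $q=e^{-H}\le1/4$. Define

$$\chi(r)=\begin{cases}e^{-r}+e^{r-H},&r\le H/2,\\ 2\sqrt q,&r>H/2.\end{cases}$$

This function satisfies the assumptions of Lemma D1. We claim that

$$\alpha+\beta-2\alpha\beta\le\chi(h(u))-1.8q. \tag{D.3}$$

There are three cases.

- If $\alpha<\sqrt q$, the left side is at most $2\sqrt q-2q$, because it is nondecreasing in both variables on $[0,1/2]^2$.
- If $\sqrt q\le\alpha\le1/2$, then $\beta\le q/\alpha$ gives the bound $\alpha+q/\alpha-2q$.
- If $\alpha>1/2$, then $\beta\ge q$ gives the bound $\alpha+q/\alpha-q(2\alpha+1/\alpha-1)$. Here $2\alpha+1/\alpha-1\ge2\sqrt2-1>1.8$.

This proves (D.3). By (D.2), (D.3) and Lemma D1,

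$$\varphi\left(1+\frac vb\right)\le1+\frac{1-e^{-H}}H-1.9e^{-H}.$$

**Step 3: A scalar inequality.** The last expression is at most $A=1.225$ if

$$(1+1.9H)e^{-H}\ge1-0.225H. \tag{D.4}$$

The left side is convex for $H\ge28/19$. Its tangent at $H=3.1$ is

$$e^{-3.1}(22.359-4.99H)\ge1.007-0.2248H,$$

so (D.4) holds on that range. On $[0,28/19]$ the left side is concave, and (D.4) holds at both endpoints. ∎

## Appendix E: Proof of Lemma 4

Put $c=A/4$ and define

$$V(b)=\begin{cases}A/b+cb-A,&0<b\le2,\\0,&b>2.\end{cases}$$

This function is nonnegative, nonincreasing and convex. Since $-V'(b)\ge A/b^2-c$,

$$p\left(\frac A{b(b+p)}-c\right)\le V(b)-V(b+p)\qquad(b>0,\ p\ge0). \tag{E.1}$$

By (3), $B\le2$. Hence

$$\lambda:=\frac{V(\ell)-V(B)}\sigma=\frac{2A}{\ell B}-2c .$$

**Step 1: Weights for small items.** For $0<x\le1/2$, let $r(x)$ be the maximum of $\lambda$ and the ratios $(F(D)-c)/D$ over all gaps $D\ge x$ of the profile. Give a small item of size $x$ the weight $xr(x)$.

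In a configuration with gap $D>0$, the small items have total size $D$, and each has size at most $D$. Their total weight is thus at least $F(D)-c$. This also holds for $D=0$, since $F(0)=0$. A configuration without a large item has total weight at least $\lambda$. Averaging over the configurations,

$$J\le c\ell-\lambda(1-\ell)+\int_{(0,1/2]}xr(x)\,\mu(dx). \tag{E.2}$$

**Step 2: Summation over scales.** Let $y_1>\dots>y_k$ be the positive gaps whose ratio exceeds both $\lambda$ and the ratio of every larger gap. Put $y_0=1/2$ and $y_{k+1}=0$. Then $r=\lambda$ on $(y_1,y_0]$, and $r=(F(y_j)-c)/y_j$ on $(y_{j+1},y_j]$ for $1\le j\le k$. Let $b_j=\mu((y_j,1])$, so that $b_0=\ell$.

For $1\le j\le k$, put

$$p_j=\frac1{y_j}\int_{(y_{j+1},y_j]}x\,\mu(dx).$$

We have $p_j\le b_{j+1}-b_j$. Also, $p_j$ is at most the quantity $v$ of Lemma 3 at $y=y_j$. By Lemma 3 and (E.1), this interval contributes

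$$p_j\bigl(F(y_j)-c\bigr)\le V(b_j)-V(b_j+p_j)\le V(b_j)-V(b_{j+1})$$

to the integral in (E.2).

For the top interval, put $s=\int_{(y_1,y_0]}x\,\mu(dx)\le\sigma$. Its items have size at most $1/2$, so $b_1\ge\ell+2s$. By convexity of $V$, it contributes

$$\lambda s\le V(\ell)-V(\ell+2s)\le V(b_0)-V(b_1).$$

The integral in (E.2) is therefore at most $V(\ell)$. Substituting the values of $c$, $\lambda$ and $V(\ell)$ gives (7). ∎

## Appendix F: Proof of Lemma 5

We use Lorden's inequality [11]: for a random walk with i.i.d. positive increments $\xi$ of finite variance, the mean overshoot over any positive level is at most $\mathbb E\xi^2/\mathbb E\xi$. It also holds when reaching the level counts as passing it, by taking limits of levels from below. In [7] it is applied to the item sizes directly. Here we apply it after an exponential change of measure.

**Step 1: Change of measure.** The process $Y=2S$ has a jump measure $\omega$ on $(0,1]$ with $p:=\int x\,\omega(dx)=2\sigma$. Let $\theta>0$ solve

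$$\int(e^{\theta x}-1)\,\omega(dx)=\ell .$$

Since $p\theta\le\ell\le p(e^\theta-1)$ and $z=2\ell/p$,

$$\log(1+z/2)\le\theta\le z/2. \tag{F.1}$$

Let $\eta$ be the first time at which $Y\ge2$. Under the measure with density process $e^{\theta Y(t)-\ell t}$, the process $Y$ has jump measure $e^{\theta x}\omega(dx)$. Write $\mathbb E_\theta$ for the corresponding expectation. The inequalities of Jensen and Lorden give

$$\gamma=\mathbb Ee^{-\ell\eta}=\mathbb E_\theta e^{-\theta Y(\eta)}\ge e^{-\theta(2+\rho)}, \tag{F.2}$$

where

$$W=\int xe^{\theta x}\,\omega(dx),\qquad \rho=\frac1W\int x^2e^{\theta x}\,\omega(dx)\in(0,1].$$

**Step 2: Eliminating $\rho$.** Put $k=1-e^{-\theta}$ and $a=1-(1+\theta)e^{-\theta}$. For $0<x\le1$, we have $e^{-\theta x}\le1-kx$ and

$$1-(1+\theta x)e^{-\theta x}=\theta^2x^2\int_0^1te^{-\theta xt}\,dt\ge ax^2 .$$

Integrate the first inequality against $xe^{\theta x}\omega(dx)$ and the second against $e^{\theta x}\omega(dx)$. We obtain

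$$p\le W(1-k\rho),\qquad \ell-p\theta\ge Wa\rho .$$

With $w=1-k\rho>0$, this gives $z-2\theta\ge2a\rho/w$. By (F.2) and the arithmetic-geometric mean inequality,

$$-\log\gamma-z\le\theta\rho-\frac{2a\rho}w=\frac{\theta+2a-\theta w-2a/w}k\le\frac{(\sqrt\theta-\sqrt{2a})^2}k .$$

Since $da/d\theta=\theta e^{-\theta}\le1/e$, we have $2a\le\theta$. It therefore suffices to prove

$$\sqrt\theta\le f_\delta(\theta):=\sqrt{2a}+\sqrt{\delta k}. \tag{F.3}$$

**Step 3: Verification of (F.3).** By (F.1), we need the range $[0.405,2]$ for $\delta=0.24$ and the range $[0.53,2]$ for $\delta=0.2$.

The function $f_\delta$ is concave. Indeed, $k$ is concave in $\theta$, and $2aa''\le(a')^2$ follows from $a\le\theta^2/2$ and $1-\theta\le e^{-\theta}$. On an interval with left endpoint $\theta_0$, we bound $\sqrt\theta$ from above by its tangent $(\theta+\theta_0)/(2\sqrt{\theta_0})$. It then suffices to compare endpoint values.

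| $\delta$ | Interval for $\theta$ | $f_\delta$ at endpoints (rounded down) | Tangent at endpoints (rounded up) |
|---|---|---|---|
| 0.24 | $[0.405,0.53]$ | 0.6373, 0.7601 | 0.6364, 0.7347 |
| 0.2 | $[0.53,1]$ | 0.7327, 1.0825 | 0.7281, 1.0509 |
| 0.2 | $[1,2]$ | 1.0825, 1.5057 | 1, 1.5 |

Since $f_{0.24}\ge f_{0.2}$, both ranges are covered. ∎

## Appendix G: Proof of Theorem 4

If $B\ge3/2$, the claim follows from Lemma 2. If $\sigma=0$, every item has size one and $T(\mu)=1$. We may thus assume $B<3/2$ and $\sigma>0$. By (3), $\ell>1/2$. Put

$$z=\frac\ell\sigma,\qquad u=\frac\ell B=\frac z{2+z}\in\left(\frac13,1\right),\qquad M=\frac53+\frac A2=\frac{547}{240}.$$

Lemmas 1 and 4 give

$$\ell\left(T(\mu)-\frac53\right)\le1+A+2Au-MuB-\frac{2A}B-\gamma\le N(u)-\gamma,$$

where

$$N(u)=\max_{0<\beta\le3/2}\left(1+A+2Au-Mu\beta-\frac{2A}\beta\right).$$

It remains to show that $\gamma\ge N(u)$.

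As a maximum of affine functions, $N$ is convex. Explicitly,

$$N(u)=\begin{cases}\dfrac{71}{120}-\dfrac{31}{32}\,u,&u\le\dfrac{8A}{9M}\approx0.478,\\[2mm] 1+A+2Au-2\sqrt{2AMu},&\text{otherwise.}\end{cases}$$

We have $N(2/3)<-0.0004$ and $N(1)<-0.05$. By convexity, $N<0\le\gamma$ on $[2/3,1]$. This settles the case $z\ge4$.

For $1\le z\le4$, Lemma 5 gives $\gamma\ge e^{-z-\delta}$. With $z=2u/(1-u)$, the function $e^{-z}$ has second derivative $4ue^{-z}/(1-u)^4$ in $u$, so it is convex. Taking its tangent at the point corresponding to $z=z_0$, we obtain

$$\gamma\ge L:=e^{-z_0-\delta}\left(1-\frac{(z-z_0)(2+z_0)}{2+z}\right).$$

Since $L$ is affine in $u$ and $N$ is convex, the inequality $L\ge N$ holds on an interval whenever it holds at the endpoints. Four intervals suffice.

| Interval for $z$ | $\delta$ | $z_0$ | $L$ at endpoints (rounded down) | $N$ at endpoints (rounded up) |
|---|---|---|---|---|
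| $[1,1.4]$ | 0.24 | 1.4 | 0.2819, 0.1939 | 0.2688, 0.1928 |
| $[1.4,2]$ | 0.2 | 1.8 | 0.1958, 0.1096 | 0.1928, 0.1082 |
| $[2,2.8]$ | 0.2 | 2.3 | 0.1085, 0.0453 | 0.1082, 0.0446 |
| $[2.8,4]$ | 0.2 | 2.8 | 0.0497, 0.0019 | 0.0446, 0 |

Thus $\gamma\ge N(u)$ in all cases, and $T(\mu)\le5/3$. ∎
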